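\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota-dfn}[thm]{Notation-Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sub}[thm]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}\,}
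\newcommand{\sep}{\mathrm{sep}}

\title{Reduction criteria for hyperbolic polycurves\\ in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\setcounter{section}{-1}

\begin{abstract}
Oda and Tamagawa proved that a hyperbolic curve over a discrete valuation field has good reduction if and only if the outer action of inertia on its pro-$l$ fundamental group is trivial.
Nagamachi obtained an analogue for hyperbolic polycurves when the residue characteristic is zero or large.
We prove a criterion with no condition on the residue characteristic, the residue field, or the dimension.
It applies to all proper hyperbolic polycurves, and to all hyperbolic polycurves over fields of characteristic $0$.
The main tool is a canonical virtually pro-$l$ quotient of the fundamental group.
We also extend the criteria of Deligne--Mumford and Saito to proper hyperbolic polycurves.
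Finally, for each odd $p$, we construct a hyperbolic polycurve which has a smooth projective model in residue characteristic $p$, although its fibration never acquires stable reduction.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $K$ denotes a discrete valuation field with valuation ring $O_K$ and residue field $k$ of characteristic $p\geq0$, and $l\neq p$ denotes a prime number.
Fix a strict henselization, a maximal tame extension, and a separable closure $K^{sh}\subset K^{t}\subset K^{\sep}$.
Put $G_K=\Gal(K^{\sep}/K)$, $I_K=\Gal(K^{\sep}/K^{sh})$, and $P_K=\Gal(K^{\sep}/K^{t})$.
For a profinite group $G$, we write $G^{l}$ (resp.\,$G^{p'}$) for its maximal pro-$l$ (resp.\,prime-to-$p$) quotient.
The reduction of a curve is governed by three criteria.

\begin{thm}
\label{curves}
Let $C$ be a hyperbolic curve over $K$.
\begin{enumerate}
\item
(\cite{Oda}, \cite[Section 5]{Tam})
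$C$ has good reduction if and only if $I_K\to\Out(\pi_1(C_{K^{\sep}})^{l})$ is trivial.
\item
(\cite[Theorem (2.4)]{DM}, \cite[Corollary 0.3]{Nag2})
If $C$ is proper, it has stable reduction if and only if its Jacobian does.
\item
(\cite{Sai1}, \cite{Sai2}, \cite[Section 3.4]{Nag2})
If $C$ is proper, the following are equivalent: $C$ has a log smooth model; $C$ has stable reduction over a tame extension; $P_K$ acts trivially on $H^1(C_{K^{\sep}},\Z_l)$.
\end{enumerate}
\end{thm}

Here $k$ may be imperfect; for assertions 2 and 3, that case is the subject of \cite{Nag2}.
The criteria can therefore be applied at the generic points of the special fiber of a model of any dimension.
This suggests looking for analogues for a \emph{hyperbolic polycurve}, i.e., a tower
$$X=X_n\xrightarrow{f_n}X_{n-1}\to\cdots\to X_1\xrightarrow{f_1}X_0=\Spec K$$
of families of hyperbolic curves.
The tower is part of the data.
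We say that $X$ has \emph{good reduction} if the tower extends to a hyperbolic polycurve over $O_K$.
A proper $X$ has \emph{stable reduction} if it extends to a tower of stable curves over $O_K$, and \emph{tame reduction} if it has stable reduction over a finite tame extension of $K^{sh}$.
Put $\Delta=\pi_1(X_{K^{\sep}})$.

Let $b$ be the largest first Betti number of a fiber of the $f_i$.
Nagamachi \cite{Nag1} proved that good reduction is equivalent to the triviality of $I_K\to\Out(\Delta^{p'})$ in three cases: $p=0$; $n=2$ and $p>b+1$; $n\geq3$ and $p$ exceeds an iterated exponential in $b$ whose height grows with $n$.
For small $p$, the monodromy groups of the $f_i$ may have order divisible by $p$, and then $\Delta^{p'}$ loses information about the fibers.

We replace $\Delta^{p'}$ with another quotient of $\Delta$.
From now on we assume:
\begin{center}
(T): $X$ is proper, or $K$ has characteristic $0$.
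\end{center}
Trivializing the mod $l$ monodromy of the tower, from the top downwards, produces a canonical finite \'etale Galois cover $X^{[l]}\to X_{K^{\sep}}$, which we call the \emph{level cover} (cf.\,Definition \ref{level}).
Let $\Delta^{[l]}$ be the Galois group over $X_{K^{\sep}}$ of the maximal pro-$l$ \'etale cover of $X^{[l]}$.
There is an outer representation
$$\rho_l:G_K\to\Out(\Delta^{[l]}).$$
For a curve, $\Delta^{[l]}=\Delta^{l}$.
In general $\Delta^{[l]}$ is virtually pro-$l$ and may contain elements of order $p$.
Our main result is the following.

\begin{thm}[cf.\,Theorem \ref{good}]
\label{introgood}
A hyperbolic polycurve $X$ satisfying (T) has good reduction if and only if $\rho_l(I_K)$ is trivial.
\end{thm}

The other two criteria extend as follows, again for all $p$ and $k$.

\begin{thm}
\label{introjac}
Suppose that $X$ is proper.
\begin{enumerate}
\item
$X$ has stable reduction if and only if, for all $i$ and all $x\in X_{i-1}(K^{sh})$, the Jacobian of $f_i^{-1}(x)$ has stable reduction.
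\item
$X$ has tame reduction if and only if, for all $i$ and all $x\in X_{i-1}(K^{t})$, the group $P_K$ acts trivially on $H^1(f_i^{-1}(x)_{K^{\sep}},\Z_l)$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{introwild}
Suppose that $X$ is proper, $K$ is complete, $k$ is algebraically closed, and $p>0$.
\begin{enumerate}
\item
$\rho_l(P_K)$ is trivial if and only if the level cover descends to a cover of $X_{K'}$ with stable reduction, for some finite tame extension $K'/K$.
\item
Suppose that the geometric monodromy group of each $R^1f_{i*}\F_l$ has order prime to $p$.
Then the following are equivalent:
(a) The variety $X$ has a proper log smooth model.
(b) $X$ has tame reduction.
(c) $P_K\to\Out(\Delta^{p'})$ is trivial.
\end{enumerate}
\end{thm}

The next theorem shows that, in Theorem \ref{introgood}, one can neither replace $\Delta^{[l]}$ with $\Delta^{p'}$ nor allow arbitrary smooth models.
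It also shows that the hypothesis of Theorem \ref{introwild}.2 is needed.

\begin{thm}
\label{introexample}
Let $p$ be odd and $K=W(\overline{\F}_p)[1/p](\zeta_p)$.
There are proper hyperbolic polycurves $X$ and $X^{\chi}$ of dimension $2$ over $K$, isomorphic over $K^{\sep}$, with the following properties:
\begin{enumerate}
\item
The surface $X$ has a smooth projective model over $O_K$.
\item
The polycurve $X$ does not have stable reduction over any finite extension of $K$.
\item
The surface $X^{\chi}$ has no proper log smooth model over $O_K$.
\item
For both $X$ and $X^{\chi}$, the outer action of $I_K$ on $\Delta^{p'}$ is trivial.
\end{enumerate}
\end{thm}

These results relate to earlier work as follows.
\begin{enumerate}
\item
The closest predecessor of Theorem \ref{introgood} is \cite{Nag1}.
Besides the cases listed above, it treats proper $X$ for $p>b+1$, assuming that inertia acts trivially on $\Delta^{p'}$ at a rational base point.
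We borrow from it the induction on the dimension and the splitting of the arithmetic fundamental group by a centralizer.
In \cite{Nag1}, the covers involved have degree prime to $p$, so that the specialization theorem extends them to the model.
That argument is not available for $\Delta^{[l]}$.
\item
Mochizuki \cite{Moc} and Saito \cite{Sai2} use extension theorems for curves over log regular schemes to compactify polycurves.
In particular, \cite{Sai2} proves potential semi-stable reduction for large $p$.
Theorems \ref{introjac} and \ref{introwild} rely on \cite{Moc} and give necessary and sufficient conditions for every $p$.
\item
Pointwise criteria for ramification are developed by Cadoret and Tamagawa \cite{CT}, and applied to good reduction by Gatine \cite{Gat}.
Lemma \ref{points} is a statement of the same kind.
We prove it directly because we need it for arbitrary residue fields and with unramified points only.
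\end{enumerate}
We do not obtain a criterion, for small $p$, for the existence of a smooth model which ignores the fibration.
Non-proper polycurves over fields of positive characteristic are not treated either.

Let us describe the proof of Theorem \ref{introgood}.
If $\rho_l(I_K)$ is trivial, the $\Delta^{[l]}$-cover descends to a Galois cover over $K^{sh}$.
The problem is that its finite part could be wildly ramified along the special fiber.
The pro-$l$ tower above the finite part prevents this.
On a fiber of $f_i$, the tower forces the finite cover to have good reduction.
The deck group then acts freely on the smooth model, because its fixed divisors are flat over the base.
Hence the whole tower is \'etale on the model, which is what the next step of the induction requires.
The fact about curves used here is in the spirit of Tamagawa's recovery of the tame fundamental group of the special fiber in \cite{Tam}.

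Section \ref{levelsection} constructs the level cover and describes $\Delta^{[l]}$.
Section \ref{goodsection} proves Theorem \ref{introgood}.
Section \ref{stablesection} proves Theorems \ref{introjac} and \ref{introwild}.
Section \ref{examplesection} constructs the surfaces of Theorem \ref{introexample}.

\subsection{Notations and Conventions}

Base points of fundamental groups are chosen compatibly and omitted.
For a profinite group $G$, put $O^{l}(G)=\Ker(G\to G^{l})$.
A surjection $G\to H$ maps $O^{l}(G)$ onto $O^{l}(H)$.

\begin{sub}[Hyperbolic curves]
\label{pi1}
A \emph{hyperbolic curve} over a scheme $T$ is a complement $Y=\overline{Y}\setminus D$, where $\overline{Y}\to T$ is a smooth proper curve with geometrically connected fibers of genus $g$, the divisor $D$ is finite \'etale of rank $r$ over $T$, and $2g+r-2>0$.
A hyperbolic polycurve over $T$ is a tower of hyperbolic curves ending in $T$.

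Let $T$ be a smooth connected variety over a field in which $l$ is invertible, $f:Y\to T$ a hyperbolic curve, and $F$ the fundamental group of the geometric generic fiber.
We use the following standard facts (cf.\,\cite[Exp.\,XIII]{SGA1}, \cite[Section 3]{Nag1}, \cite{Tam}).
\begin{itemize}
\item[(F1)]
The sequence $F\to\pi_1(Y)\to\pi_1(T)\to1$ is exact.
\item[(F2)]
The conjugation action of $F$ on $F^{l}$ extends to a homomorphism $\pi_1(Y)\to\Aut(F^{l})$.
The induced action on $\mathrm{Hom}(F^{l},\Z/l^m)$ is the monodromy of the locally constant sheaf $R^1f_*(\Z/l^m)$, whose formation commutes with base change.
The automorphisms of $F^{l}$ acting trivially on $\mathrm{Hom}(F^{l},\F_l)$ form a pro-$l$ group.
\item[(F3)]
$F^{l}$ has trivial center, and the automorphism group of the geometric generic fiber injects into $\Out(F^{l})$.
\end{itemize}
We also use the specialization theorem (\cite[Exp.\,X]{SGA1}, \cite[Section 9]{Nag1}).
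\begin{itemize}
\item[(F4)]
Let $O_K$ be strictly henselian.
Let $\mathcal{Y}$ be a hyperbolic polycurve over $O_K$, or a smooth proper $O_K$-scheme with geometrically connected fibers.
Then $\pi_1(\mathcal{Y}_{K^{\sep}})^{l}\to\pi_1(\mathcal{Y})^{l}$ is an isomorphism.
In particular, the outer action of $I_K$ on this group is trivial.
\end{itemize}
\end{sub}

\begin{sub}[Extension of families]
\label{extension}
We need two extension theorems.
\begin{itemize}
\item[(E1)]
(\cite{MB}, \cite[Section 7]{Nag1})
Let $\cT$ be a hyperbolic polycurve over $O_K$.
A hyperbolic curve over $\cT_K$ extends to a hyperbolic curve over $\cT$ if it has good reduction at the generic point of $\cT_k$.
\item[(E2)]
(\cite[Theorem A]{Moc})
A smooth proper curve of genus $\geq2$ over the interior of a log regular scheme extends to a stable curve over the whole scheme if it has stable reduction at each generic point of the boundary.
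\end{itemize}
The stable curve in (E2) is log smooth over its base, and hence log regular (cf.\,\cite[Lemma 1.12]{Sai2}).
Thus a tower of stable curves over $O_K$ with smooth generic tower is log smooth over $O_K$, and its interior is the generic fiber.
Its special fiber is geometrically reduced, so it is smooth over $O_K$ at the generic points of the special fiber.

The Isom schemes of pointed stable curves are finite and unramified (\cite{DM}, \cite{Kn}).
Hence all these extensions are unique.
The conditions in Theorem \ref{curves} involve only inertia groups.
By (E1), (E2), and induction on the dimension, $X$ therefore has good (resp.\,stable) reduction if and only if $X_{K^{sh}}$ does.
\end{sub}

\begin{sub}[Log smooth models]
\label{logsmooth}
Suppose that $K$ is complete and $k$ is algebraically closed.
A log smooth model carries the log structure defined by its special fiber.
Let $Y$ be a smooth proper geometrically connected variety over $K$.
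\begin{itemize}
\item[(L1)]
If $Y$ has a proper log smooth model, then the outer action of $P_K$ on $\pi_1(Y_{K^{\sep}})^{p'}$ is trivial (\cite{Kis}), and so is its action on $H^*(Y_{K^{\sep}},\Q_l)$ (\cite{Nak}).
\item[(L2)]
Let $K'/K$ be finite and tame.
If $Y_{K'}$ has a projective log smooth model to which the action of $\Gal(K'/K)$ extends, then $Y$ has a proper log smooth model.
This is a case of Gabber's modification theorem (\cite[Exp.\,VIII and Exp.\,X, Theorem 1.1]{IT}): the quotient becomes log smooth after an equivariant modification centered in the boundary and the non-free locus, both of which lie in the special fiber.
\end{itemize}
\end{sub}

\section{The level cover}
\label{levelsection}
This section defines $\Delta^{[l]}$ and establishes the group theory used later.

\subsection{Finite \'etale covers of polycurves}

The following lemma is well known (cf.\,\cite[Section 2]{Ho} in characteristic $0$).

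\begin{lem}
\label{covers}
Let $S$ be the spectrum of a field or of a discrete valuation ring, and $Y=Y_n\to\cdots\to Y_0=S$ a hyperbolic polycurve.
Suppose that $Y$ is proper over $S$ or that the generic point of $S$ has characteristic $0$.
Let $Y'\to Y$ be a connected finite \'etale cover and $Y'_i$ the normalization of $Y_i$ in $Y'$.
Then each $Y'_i\to Y_i$ is finite \'etale, and $Y'=Y'_n\to\cdots\to Y'_0$ is a hyperbolic polycurve.
\end{lem}

\begin{proof}
By descending induction, it is enough to treat the top step.
Write $Y_n=\overline{Y}\setminus D$, and let $\overline{Y}'$ be the normalization of $\overline{Y}$ in $Y'$.
If $D\neq\emptyset$, its generic points have characteristic $0$, so the cover is tamely ramified along $D$.
By Abhyankar's lemma (\cite[Exp.\,XIII, Section 5]{SGA1}), $\overline{Y}'$ is \'etale locally on $\overline{Y}$ a disjoint union of covers $t'^{e}=t$, where $t$ defines $D$ and $e$ is invertible.
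Hence $\overline{Y}'$ is smooth and proper over $Y_{n-1}$, and the reduced inverse image of $D$ is \'etale over $Y_{n-1}$.
The Stein factorization $Y'_{n-1}$ of $\overline{Y}'\to Y_{n-1}$ is finite \'etale over $Y_{n-1}$ by \cite[Exp.\,X, Proposition 1.2]{SGA1}.
The fibers of $Y'\to Y'_{n-1}$ are hyperbolic by the Hurwitz formula.
\end{proof}

We always equip a connected finite \'etale cover with this tower.

\begin{dfn}
\label{level}
Let $Y$ be as in Lemma \ref{covers}, and put $Y^{(n)}=Y$.
For $i=n,\ldots,2$, let $T_i\to Y^{(i)}_{i-1}$ be the connected Galois cover defined by the kernel of the monodromy of $R^1f_*\F_l$, where $f$ is the curve $Y^{(i)}_i\to Y^{(i)}_{i-1}$.
Put
$$Y^{(i-1)}=Y^{(i)}\times_{Y^{(i)}_{i-1}}T_i.$$
This scheme is connected by (F1).
We call $Y^{(1)}$ the \emph{level cover} of $Y$, and write $X^{[l]}$ for the level cover of $X_{K^{\sep}}$.
\end{dfn}

For $j\geq i$, the $j$-th step of $Y^{(i-1)}$ is a base change of the $j$-th step of $Y^{(i)}$.
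Therefore $R^1f_*\F_l$ is constant for \emph{every} step $f$ of $X^{[l]}$.

\subsection{The group $\Delta^{[l]}$}

\begin{nota-dfn}
\label{groups}
Put $\Pi_i=\pi_1(X_i)$, $\Delta_i=\pi_1(X_{i,K^{\sep}})$, and $\Delta'_i=\pi_1(X^{[l]}_i)$.
We drop the index when $i=n$.
By (F1), $\Delta'_i$ is the image of $\Delta'$ under the surjection $\Pi\to\Pi_i$.

The subgroup $\Delta'$ is normal in $\Pi$.
Indeed, let $Y=X_{K^{\sep}}$, and suppose that $\pi_1(Y^{(i)})$ is normal in $\Pi$.
Then $\Pi/\pi_1(Y^{(i)})$ acts on the scheme $Y^{(i)}$.
It preserves the tower, because the tower consists of normalizations.
The sheaf $R^1f_*\F_l$ is equivariant for this action, so $\pi_1(Y^{(i-1)})$ is normal in $\Pi$ too.

Hence $O^{l}(\Delta'_i)$ is normal in $\Pi_i$.
We define
$$Q_i=\Delta_i/O^{l}(\Delta'_i),\qquad \Phi_i=\Ker(Q_i\to Q_{i-1}),\qquad \Delta^{[l]}=Q_n,$$
and let $\rho_l$ be the outer action induced by conjugation in $\Pi$.
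We write $F_i$ for the fundamental group of the geometric generic fiber of $f_i$, and $F'_i$ for the inverse image of $\Delta'_i$ in $F_i$.
\end{nota-dfn}

\begin{lem}
\label{structure}
\begin{enumerate}
\item
The homomorphism $F_i\to Q_i$ induces an isomorphism $F_i/O^{l}(F'_i)\simeq\Phi_i$.
\item
The centralizer of $(\Delta'_i)^{l}$ in $Q_i$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X^{[l]}_{i-1}\to X_{i-1,K^{\sep}}$ is finite \'etale, $F'_i$ is the fundamental group of the geometric generic fiber of $X^{[l]}_i\to X^{[l]}_{i-1}$.
This curve has trivial mod $l$ monodromy.
By (F2), the homomorphism $\Delta'_i\to\Aut((F'_i)^{l})$ factors through $(\Delta'_i)^{l}$.
Its composite with $(F'_i)^{l}\to(\Delta'_i)^{l}$ is injective by (F3).
Hence the kernel of $F_i\to Q_i$ is $O^{l}(F'_i)$.
The image is $\Phi_i$ by (F1), because $O^{l}(\Delta'_i)$ maps onto $O^{l}(\Delta'_{i-1})$.
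This proves assertion 1.

We prove assertion 2 by induction on $i$.
Let $z\in Q_i$ centralize $(\Delta'_i)^{l}$.
Its image in $Q_{i-1}$ is trivial by induction, so $z\in\Phi_i$.
The image of $z$ in $F_i/F'_i$ is a deck transformation whose outer action on $(F'_i)^{l}$ is trivial.
It is the identity by (F3).
Thus $z$ lies in the center of $(F'_i)^{l}$, which is trivial.
\end{proof}

\begin{lem}
\label{splitting}
Let $H\subset G_K$ be a closed subgroup with fixed field $M$.
The following are equivalent:
\begin{enumerate}
\item
$\rho_l(H)$ is trivial.
\item
The level cover descends to a finite \'etale cover $X'\to X_M$ such that the outer action of $H$ on $\pi_1(X'_{K^{\sep}})^{l}$ is trivial.
\end{enumerate}
If they hold, the surjections $\Delta_i\to Q_i$ extend to homomorphisms $\psi_i:\pi_1(X_{i,M})\to Q_i$ which are compatible as $i$ varies.
\end{lem}

\begin{proof}
Put $\overline{\Pi}_i=\pi_1(X_{i,M})/O^{l}(\Delta'_i)$, an extension of $H$ by $Q_i$.
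Let $Z$ be the centralizer of $(\Delta')^{l}$ in $\overline{\Pi}_n$.
It is a normal subgroup, and it meets the normal subgroup $Q_n$ trivially by Lemma \ref{structure}.2.
Hence $Z$ is the centralizer of $Q_n$, and condition 1 is equivalent to the surjectivity of $Z\to H$.

If condition 2 holds, every element of $\pi_1(X')$ acts on $(\Delta')^{l}$ by an inner automorphism, so $Z\to H$ is surjective.
Conversely, suppose that $Z\to H$ is surjective.
Then $\overline{\Pi}_n=Q_n\times Z$, and the open subgroup $(\Delta')^{l}\times Z$ defines a cover as in condition 2.
The image $Z_i$ of $Z$ in $\overline{\Pi}_i$ centralizes the center-free group $Q_i$.
Hence $\overline{\Pi}_i=Q_i\times Z_i$, and the first projections give the $\psi_i$.
\end{proof}

\section{Good reduction}
\label{goodsection}
We first treat one step of the tower, and then prove Theorem \ref{introgood} by induction.

\subsection{Virtually pro-$l$ towers over a curve}

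In the next proposition, the order of $F/F'$ may be divisible by the residue characteristic.

\begin{prop}
\label{key}
Let $L$ be a strictly henselian discrete valuation field such that $l\in O_L^{\ast}$, and $C$ a hyperbolic curve over $L$.
Suppose that $C$ is proper or that $L$ has characteristic $0$.
Let $F'$ be an open normal subgroup of $F=\pi_1(C_{L^{\sep}})$, and put $\Phi=F/O^{l}(F')$.
Suppose that $F\to\Phi$ extends to a homomorphism $\psi:\pi_1(C)\to\Phi$.
Then $C$ extends to a hyperbolic curve $\cC$ over $O_L$, and $\psi$ factors through $\pi_1(\cC)$.
\end{prop}

\begin{proof}
Put $G=F/F'$.
The composite $\pi_1(C)\to\Phi\to G$ defines a geometrically connected Galois cover $C'\to C$ over $L$ with group $G$.
The restriction of $\psi$ is a homomorphism $\pi_1(C')\to(F')^{l}$ extending $F'\to(F')^{l}$.
Thus each $\sigma\in\pi_1(C')$ acts on $(F')^{l}$ as conjugation by $\psi(\sigma)$.
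By Theorem \ref{curves}.1, $C'$ extends to a hyperbolic curve $\cC'=\overline{\cC}'\setminus\cD'$ over $O_L$.
The action of $G$ extends to $\overline{\cC}'$ by uniqueness.
It is faithful on the special fiber, since the automorphism scheme is finite and unramified.

Let $1\neq h\in G$.
The fixed scheme of $h$ in $\overline{\cC}'$ is a pull-back of the diagonal of $\overline{\cC}'\times_{O_L}\overline{\cC}'$, so it is locally defined by one equation.
It does not contain the special fiber, which is integral.
Hence it is a divisor flat over $O_L$.
Its generic fiber is supported on the cusps, so the whole divisor is supported on $\cD'$.
Therefore $G$ acts freely on $\cC'$.
If $C$ is proper, $\cC=\cC'/G$ is the required model.

Suppose that $C$ is not proper, so that $L$ has characteristic $0$.
The divisor $\cD'$ is a disjoint union of sections.
Let $s$ be one of them and $G_s$ its stabilizer, which is also the stabilizer of the closed point of $s$.
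For $1\neq h\in G_s$, the point $s_L$ is a simple fixed point of $h$.
By flatness, the fixed divisor of $h$ equals $s$ in a neighborhood of $s$.
So $h$ acts nontrivially on the tangent line of the special fiber at $s$.
It follows that $G_s$ is cyclic of an order $e$ invertible in $O_L$.
We can then choose a local equation $t$ of $s$ on which $G_s$ acts by a faithful character, and $t^{e}$ is an \'etale coordinate on the quotient.
Hence $\cC=\cC'/G$ is a hyperbolic curve over $O_L$ in this case too.

It remains to factor $\psi$.
By (F4), we have a second homomorphism
$$\psi':\pi_1(C')\to\pi_1(\cC')^{l}\simeq(F')^{l}$$
extending $F'\to(F')^{l}$.
For $\sigma\in\pi_1(C')$, the elements $\psi(\sigma)$ and $\psi'(\sigma)$ induce the same automorphism of $(F')^{l}$.
They are equal by (F3).
So $\psi$ kills the kernel of $\pi_1(C')\to\pi_1(\cC')$.
Since $\cC'\to\cC$ is finite \'etale, this is the kernel of the surjection $\pi_1(C)\to\pi_1(\cC)$.
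\end{proof}

\subsection{The criterion}

\begin{thm}[cf.\,Theorem \ref{introgood}]
\label{good}
Let $X$ be a hyperbolic polycurve over $K$ satisfying (T).
The following are equivalent:
\begin{enumerate}
\item
$X$ has good reduction.
\item
$\rho_l(I_K)$ is trivial.
\end{enumerate}
If $X$ is proper, they are also equivalent to the following:
\begin{enumerate}
\setcounter{enumi}{2}
\item
The level cover descends to a finite \'etale cover of $X_{K^{sh}}$ whose underlying variety has a smooth proper model.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{extension}, we may assume $K=K^{sh}$.

Suppose that $X$ extends to a hyperbolic polycurve $\cX$ over $O_K$, and let $\cX'$ be the level cover of $\cX$.
Since $\Spec O_K$ is simply connected, Lemma \ref{covers} shows that a connected finite \'etale cover of a hyperbolic polycurve over $O_K$ satisfying (T) is again a hyperbolic polycurve over $O_K$.
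In particular, its geometric generic fiber is connected.
So at each stage of Definition \ref{level}, the monodromy group does not change on passing to the geometric generic fiber.
Hence $\cX'_{K^{\sep}}=X^{[l]}$.
This gives condition 3 if $X$ is proper.
In all cases it gives condition 2, by (F4) and Lemma \ref{splitting}.
The same two results give $3\Rightarrow2$.

Suppose that condition 2 holds, and let $\psi_i:\Pi_i\to Q_i$ be as in Lemma \ref{splitting}.
We prove the following by induction on $i$:
\begin{itemize}
\item[($\ast_i$)]
$X_i$ extends to a hyperbolic polycurve $\cX_i$ over $O_K$, and $\psi_i$ factors through $\pi_1(\cX_i)$.
\end{itemize}
The case $i=0$ is trivial.
Assume ($\ast_{i-1}$).
Let $O_L$ be the strict henselization of the local ring of $\cX_{i-1}$ at the generic point of the special fiber.
Let $L$ be its field of fractions, and put $C=X_i\times_{X_{i-1}}\Spec L$.
Then $\pi_1(C_{L^{\sep}})=F_i$.

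By ($\ast_{i-1}$), the composite
$$\pi_1(C)\to\Pi_i\xrightarrow{\psi_i}Q_i\to Q_{i-1}$$
factors through $\pi_1(\Spec O_L)$, which is trivial.
So $\psi_i$ induces a homomorphism $\pi_1(C)\to\Phi_i$ extending $F_i\to\Phi_i$.
By Lemma \ref{structure}.1, Proposition \ref{key} applies.
Thus $C$ extends to a hyperbolic curve $\cC$ over $O_L$, and $\psi_i|_{\pi_1(C)}$ factors through $\pi_1(\cC)$.

By Theorem \ref{curves}.1 and (E1), $f_i$ extends to a hyperbolic curve $\cX_i\to\cX_{i-1}$, whose base change to $O_L$ is $\cC$.
The morphism $\cC\to\cX_i$ induces an isomorphism of strict localizations at the generic points of the special fibers.
Hence $\psi_i$ is unramified at the generic point of $\cX_{i,k}$.
Since $\cX_i$ is regular, the Zariski--Nagata purity theorem gives ($\ast_i$).
Condition 1 is contained in ($\ast_n$).
\end{proof}

\begin{cor}
Suppose $K=K^{sh}$.
Then $X$ has good reduction over some finite separable extension of $K$ if and only if $\rho_l$ has finite image.
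In that case $\Ker\,\rho_l$ does not depend on $l$, and its fixed field is the smallest such extension.
\end{cor}

\begin{proof}
The group $\Delta^{[l]}$ depends only on $X_{K^{\sep}}$.
Apply Theorem \ref{good} over each finite separable extension of $K$.
\end{proof}

\section{Stable and log smooth reduction}
\label{stablesection}
In this section, $X$ is proper.
We use two facts from \cite[Exp.\,IX]{SGA7}.
An abelian variety has stable reduction if and only if inertia acts unipotently on its first $l$-adic cohomology, and in that case $(\sigma-1)^2=0$ for every $\sigma$ in the inertia group.
It has stable reduction if inertia acts trivially on its first cohomology with coefficients in $\Z/l^2$.

\subsection{Ramification and unramified points}

\begin{lem}
\label{points}
Suppose $K=K^{sh}$.
Let $\cU$ be a connected smooth separated $O_K$-scheme of finite type with irreducible special fiber.
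Let $L$ be the field of fractions of the strict henselization of $\cU$ at the generic point $\eta$ of $\cU_k$.
Let $\cF$ be a locally constant sheaf of finite abelian groups on $\cU_K$.
Suppose that the $G_K$-module $x^*\cF$ is tamely ramified for every $x\in\cU(O_K)$.
Then, for some $x\in\cU(O_K)$, the pull-backs of $\cF$ and of $x^*\cF$ to $\Spec L$ are isomorphic.
\end{lem}

\begin{proof}
The tame quotient of $G_K$ is procyclic.
So the modules $x^*\cF$ fall into finitely many isomorphism classes $M_1,\ldots,M_s$.
Let $T_j$ be the finite \'etale $\cU_K$-scheme of isomorphisms from the pull-back of $M_j$ to $\cF$, and $\cT_j$ the normalization of $\cU$ in $T_j$.
Since $\cT_j\to\cU$ is finite, each point of $\cU(O_K)$ lifts to some $\cT_j(O_K)$.
By N\'eron's smoothening (\cite[Theorem 3.1/3]{BLR}), there is a smooth $O_K$-scheme $\cN_j$ of finite type with generic fiber $T_j$ and a morphism $\cN_j\to\cT_j$ which is surjective on $O_K$-points.
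Put $\cN=\coprod_j\cN_j$.
Then $q:\cN\to\cU$ is surjective on $O_K$-points, and both schemes are smooth of the same relative dimension $d$.

We claim that $q$ is \'etale at some point of $\cN_k$.
Suppose that it is not.
The fibers of $q_k$ are finite over a dense open subset of $\cU_k$.
Choose a $k$-point $v$ in this subset, and let $w_1,\ldots,w_m$ be the $k$-points above it.
Let $\varpi$ be a uniformizer of $O_K$.
The lifts of $v$ to $\cU(O_K/\varpi^2)$ form an affine space of dimension $d$ over $k$.
Those coming from lifts of $w_a$ form an affine subspace parallel to the image of the tangent map of $q_k$ at $w_a$.
This subspace is proper, because $q$ is not \'etale at $w_a$.
As $k$ is infinite, finitely many proper affine subspaces do not cover the space.
By Hensel's lemma, some point of $\cU(O_K)$ is then not in the image of $q$.
This contradiction proves the claim.

The image of the \'etale locus of $q$ is open and meets $\cU_k$, so it contains $\eta$.
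Hence $T_j(L)\neq\emptyset$ for some $j$.
\end{proof}

\subsection{Criteria in terms of Jacobians}

\begin{proof}[Proof of Theorem \ref{introjac}]
We may assume $K=K^{sh}$.
If $X$ extends to a tower of stable curves over $O_{K'}$, each point of $X_{i-1}$ over a finite extension of $K'$ extends to the valuation ring of that extension.
So the fiber of $f_i$ at this point has stable reduction.
This gives the necessity of the conditions in both assertions.

We prove sufficiency in assertion 1 by induction on $i$.
Suppose that $X_{i-1}$ extends to a tower $\cX_{i-1}$ of stable curves.
Let $\eta$ be a generic point of $\cX_{i-1,k}$.
Choose a smooth open neighborhood $\cU$ of $\eta$ with irreducible special fiber (cf.\,\ref{extension}).
For $m\geq1$, put $\cF_m=R^1f_{i*}(\Z/l^m)$.
By assumption, each $x^*\cF_m$ with $x\in\cU(O_K)$ is tame and satisfies $(\sigma-1)^2=0$ for all $\sigma\in G_K$.
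By Lemma \ref{points}, the inertia group at $\eta$ satisfies the same identity on $\cF_m$.
This holds for all $m$, so the Jacobian of the generic fiber of $f_i$ has stable reduction at $\eta$.
The generic fiber itself then has stable reduction at $\eta$, by Theorem \ref{curves}.2 with residue field $k(\eta)$.
By (E2), $f_i$ extends to a stable curve over $\cX_{i-1}$.

For assertion 2, note that its condition is unchanged by a finite tame extension of $K$.
By induction, we may therefore assume that $X_{i-1}$ extends to a tower $\cX_{i-1}$ of stable curves over $O_K$.
Apply Lemma \ref{points} to $\cF_2$.
At each generic point of $\cX_{i-1,k}$, the inertia group acts on $\cF_2$ through a finite tame quotient of $G_K$.
After a further finite tame extension of $K$, all these actions are trivial.
The Jacobian of the generic fiber then has stable reduction at each generic point of the special fiber.
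We conclude by Theorem \ref{curves}.2 and (E2) as before.
\end{proof}

\subsection{The outer action of wild inertia}

Write $a_i:\Pi\to\Pi_i\to\Aut(F_i^{l})$ for the homomorphism given by (F2).

\begin{prop}
\label{wild}
Suppose $p>0$.
Let $R$ be a quotient of $\Delta$ by a closed subgroup which is normal in $\Pi$.
Suppose that $R$ has order prime to $p$ and that each $a_i|_{\Delta}$ factors through $R$.
If $P_K\to\Out(R)$ is trivial, then $X$ has tame reduction.
\end{prop}

\begin{proof}
Let $\sigma\in\pi_1(X_{K^{t}})$.
There is $\delta\in\Delta$ such that $\delta^{-1}\sigma$ acts trivially on $R$.
Then $a_i(\delta^{-1}\sigma)$ commutes with $a_i(\Delta)$, which contains all inner automorphisms of $F_i^{l}$.
Since $F_i^{l}$ has trivial center, $a_i(\delta^{-1}\sigma)=1$.
Hence $a_i(\pi_1(X_{K^{t}}))=a_i(\Delta)$, and this group has order prime to $p$.
It follows that the monodromy group of $R^1f_{i*}\Z_l$ on $X_{i-1,K^{t}}$ has order prime to $p$.
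So the pro-$p$ group $P_K$ acts trivially on its stalk at every $K^{t}$-point.
Now apply Theorem \ref{introjac}.2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introwild}]
We begin with assertion 1.
Suppose that $\rho_l(P_K)$ is trivial.
By Lemma \ref{splitting}, the level cover descends to a cover $X'$ over a finite tame extension of $K$, such that $P_K\to\Out((\Delta')^{l})$ is trivial.
The steps of $X^{[l]}$ have trivial mod $l$ monodromy.
By (F2), Proposition \ref{wild} applies to $X'$ with $R=(\Delta')^{l}$.
So $X'$ has stable reduction over a further finite tame extension.
The converse follows from (L1) and Lemma \ref{splitting}, because a tower of stable curves is a log smooth model.

We turn to assertion 2.
(a)$\Rightarrow$(c) is (L1).
By the hypothesis and (F2), each $a_i(\Delta)$ has order prime to $p$.
So (c)$\Rightarrow$(b) is Proposition \ref{wild} with $R=\Delta^{p'}$.
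Finally, a tower of stable curves over $O_{K'}$ extending $X_{K'}$ is projective and log smooth, and $\Gal(K'/K)$ acts on it by uniqueness.
Hence (b)$\Rightarrow$(a) follows from (L2).
\end{proof}

\section{A polycurve with wild monodromy}
\label{examplesection}
This section proves Theorem \ref{introexample}.
Let $p$ be odd and $K=W(\overline{\F}_p)[1/p](\zeta_p)$.

\subsection{Construction and a smooth model}

\begin{sub}
\label{construction}
Let $\cE'$ be an elliptic curve over $O_K$ with ordinary reduction.
Let $\alpha:\cE'\to\cE$ be the quotient by the identity component $\mu_p$ of $\cE'[p]$.
It is \'etale on the generic fiber and purely inseparable on the special fiber.

Put $\mathcal{M}=O_{\cE}(2[0])$.
Then $\mathcal{M}^{\otimes2}\simeq O_{\cE}(\cE[2])$.
Let $\varphi:\cB\to\cE$ be the resulting double cover branched along $\cE[2]$, and $\iota$ its involution.
The curve $\cB$ is smooth of genus $3$ over $O_K$.
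Translation by $c\in\cE[2]$ preserves $\mathcal{M}$ and the branch divisor, and every unit of $O_K$ is a square.
So this translation lifts to an automorphism $\tau_c$ of $\cB$.

Define $\delta:\cB\times\cB\to\cE$ by $\delta(b,b')=\varphi(b')-\varphi(b)$, and put
$$\cZ=(\cB\times\cB)\times_{\delta,\cE,\alpha}\cE',\qquad X=\cZ_K,\qquad B=\cB_K.$$
Then $X\to B\times B$ is an \'etale cover with group $G=\mu_p(K)$.
Let $C\to B$ be the pull-back of $\alpha_K$ by $\varphi_K$.
It is a geometrically connected \'etale $G$-cover, since the degrees $2$ and $p$ are coprime.
The first projection $X\to B$ is the twist of the constant family $B\times C$ by the $G$-torsor $C\to B$, where $G$ acts on the fiber by deck transformations.
So $X\to B\to\Spec K$ is a proper hyperbolic polycurve, with fibers of genus $2p+1$ over a base of genus $3$.
\end{sub}

The local computation below is the classical simultaneous resolution of an $A_{p-1}$ singularity.
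The automorphisms $\tau_c$ provide the global divisors which make it projective.

\begin{prop}
\label{smoothmodel}
The surface $X$ has a smooth projective model over $O_K$.
\end{prop}

\begin{proof}
For $c\in\cE[2]$, the divisor $\delta^{-1}(c)$ is the sum of the graphs $\Gamma_c$ and $\Gamma'_c$ of $\tau_c$ and $\iota\tau_c$.
They meet along the four sections $(w,\tau_cw)$, where $w$ is a ramification point of $\varphi$.
The intersection is transversal, because $\iota$ acts by $-1$ on the tangent line at $w$.
The morphism $\delta$ is smooth outside the $16$ sections obtained in this way.
Since $X$ is smooth, $\cZ$ is smooth over $O_K$ outside the $16$ points of its special fiber above these sections.

We have $\alpha^{-1}(c)=e_{c,1}+\cdots+e_{c,p}$ as divisors, where the $e_{c,j}$ are sections of $\cE'$ through a single closed point.
For $1\leq j\leq p$, let $\mathcal{I}_{c,j}$ be the ideal of the closed subscheme $\Gamma_c\times(e_{c,1}+\cdots+e_{c,j})$ of $\cZ$.
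Let $\widetilde{\cZ}\to\cZ$ be the blow-up of the product of all the $\mathcal{I}_{c,j}$.

Fix $c$.
For suitable local equations $u$, $v$, and $z_j$ of $\Gamma_c$, $\Gamma'_c$, and $e_{c,j}$, we have on $\cZ$
$$uv=z_1\cdots z_p,\qquad \mathcal{I}_{c,j}=(u,z_1\cdots z_j).$$
These ideals are invertible where $u$ or $v$ is a unit.
They are also invertible on the generic fiber, where at most one $z_j$ vanishes at any point.
So the blow-up is an isomorphism outside the $16$ points.

Near one of these points, $(u,v)$ are \'etale coordinates on $\cB\times\cB$.
Hence $\cZ$ is \'etale over the hypersurface $uv=z_1\cdots z_p$ in an open subset of $\mathbb{A}^2\times\cE'$.
At a point of the blow-up, let $j\geq1$ be the least index such that $u$ divides $z_1\cdots z_j$.
Then $z_1\cdots z_{j-1}$ divides $u$, so the functions
$$u_j=\frac{u}{z_1\cdots z_{j-1}},\qquad v_j=\frac{z_1\cdots z_j}{u}=\frac{v}{z_{j+1}\cdots z_p}$$
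are regular at that point.
Conversely, all the ideals $(u,z_1\cdots z_m)$ are invertible on the hypersurface $u_jv_j=z_j$.
Therefore the blow-up is covered by these $p$ hypersurfaces.
Each of them is smooth over $O_K$, because $z_j$ is an \'etale coordinate on $\cE'$.
Thus $\widetilde{\cZ}$ is a smooth projective model of $X$.
\end{proof}

\subsection{Galois actions}

\begin{proof}[Proof of Theorem \ref{introexample}]
Assertion 1 is Proposition \ref{smoothmodel}.

Suppose that the polycurve $X$ has stable reduction over a finite extension $K'$.
After enlarging $K'$, we may assume that $C$ has stable reduction over $K'$ as well.
The stable model of $B_{K'}$ is $\cB_{O_{K'}}$.
Let $\eta$ be the generic point of its special fiber.
Since $\varphi_k$ is separable, the special fiber of $\cB\times_{\cE}\cE'$ is generically reduced and purely inseparable of degree $p$ over $\cB_k$.
Hence $C_{K'}\to B_{K'}$ is ramified at $\eta$.
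By the description of $X\to B$ as a twist, some element of the inertia group at $\eta$ acts on the first $l$-adic cohomology of the fiber as $\gamma h$, where $\gamma$ is unipotent, $1\neq h\in G$, and $\gamma h=h\gamma$.
Here $h$ acts with order $p$, because the automorphisms of a curve of genus $\geq2$ act faithfully on its Jacobian.
So $\gamma h$ is not unipotent.
This contradicts stable reduction at $\eta$ and proves assertion 2.

Let $\chi:G_K\to G$ be a nontrivial character, and $X^{\chi}\to B\times B$ the twist of the $G$-cover $X\to B\times B$ by $\chi$.
Note that $\chi(P_K)=G$.
The Euler characteristics of $X$ and $B\times B$ are $16p$ and $16$.
So $G$ acts nontrivially on $H^*(X_{K^{\sep}},\Q_l)$.
By assertion 1, $G_K$ acts trivially on this space.
Hence it acts on the cohomology of $X^{\chi}$ through $\chi$, and $P_K$ acts nontrivially.
Assertion 3 follows from (L1).

For assertion 4, put $A=\pi_1(B_{K^{\sep}})$, and let $\lambda:A\to G$ define the cover $C$.
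Then
$$\Delta=\{(a,a')\in A\times A\mid\lambda(a)=\lambda(a')\}.$$
We claim that $\Delta^{p'}\to(A\times A)^{p'}$ is an isomorphism.
It is surjective, since $\Delta$ is normal of index $p$.
For injectivity, let $\theta$ be a homomorphism from $\Delta$ to a finite group of order prime to $p$.
Choose $a\in A$ which topologically generates a pro-$p$ group and satisfies $\lambda(a)\neq1$.
Then $\theta$ kills $(a,a)$, $(a^p,1)$, and $(1,a^p)$.
So its restrictions to $\Ker\,\lambda\times1$ and $1\times\Ker\,\lambda$ are invariant under conjugation by $a$, and each extends to $A$ by sending $a$ to $1$.
The two extensions have commuting images, and their product extends $\theta$ to $A\times A$.
This proves the claim.

The isomorphism is compatible with the outer Galois actions, both for $X$ and for $X^{\chi}$.
Since $B\times B$ has a smooth proper model, the outer action of $I_K$ on $(A\times A)^{p'}$ is trivial by \cite[Exp.\,X]{SGA1}.
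This proves assertion 4.
\end{proof}

\begin{rem}
By Theorem \ref{good}, the group $\rho_l(I_K)$ is infinite for both $X$ and $X^{\chi}$.
Thus $\Delta^{[l]}$ detects a degeneration of the fibration of $X$ which is invisible both in $\Delta^{p'}$ and in the $l$-adic cohomology of $X$.
\end{rem}

\end{document}
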